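\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{A short proof of the polynomial Schur theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu, Pach and S\'andor described all $2$-colourings of $\N$ in which $x+y=p(z)$ has only finitely many monochromatic solutions. They also showed that if $p$ has degree $d$ and takes an even value, then every $2$-colouring of $[n]$ has at least $n^{2/d^3-o(1)}$ such solutions. We give short, self-contained proofs of both theorems, and remove the $o(1)$. The key observation is that two nearby changes of colour force the colouring to be periodic.
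\end{abstract}

\maketitle

\section{Introduction}
An equation is \emph{$k$-Ramsey} if it has infinitely many monochromatic solutions however $\N$ is coloured with $k$ colours. By Schur's theorem~\cite{Sch}, $x+y=z$ is $k$-Ramsey for all $k$. The picture changes when the right-hand side is non-linear. Csikv\'ari, Gyarmati and S\'ark\"ozy~\cite{CGS} found that $x+y=z^2$ fails to be $16$-Ramsey. Green and Lindqvist~\cite{GL} proved that it is $2$-Ramsey and not $3$-Ramsey, and Pach~\cite{Pach} replaced their Fourier analysis by a combinatorial argument.

In this paper, we consider $x+y=p(z)$, where throughout
$$p(z)=a_dz^d+\dots+a_0\in\Z[z],\qquad d\ge1,\quad a_d>0.$$
Even with two colours there may be no monochromatic solution.

\medskip

\noindent\emph{Example.} If $p(1)p(2)$ is odd, then all values of $p$ are odd. Give the even numbers one colour and the odd numbers the other. Then $x$ and $y$ differ in colour in every solution.

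\subsection{Main results}
The general equation was settled by Liu, Pach and S\'andor~\cite{LPS}. We give new proofs of their two main theorems. The first counts solutions in $[n]:=\{1,\dots,n\}$. It appears in~\cite{LPS} with the lower bound $n^{2/d^3-o(1)}$.

\begin{theorem}\label{thm-count}
Suppose that $p(1)p(2)$ is even and $n$ is large. In every $2$-colouring of $[n]$ there are $\Omega(n^{2/d^3})$ monochromatic three-element sets $\{x,y,z\}$ with $x+y=p(z)$. On the other hand, some $2$-colouring of $[n]$ has $O(n^{2/d^2})$ monochromatic solutions.
\end{theorem}

The second describes the colourings with finitely many solutions. Here, as in~\cite{LPS}, the entries of a solution need not be distinct.

\begin{theorem}\label{thm-char}
Suppose that $x+y=p(z)$ has only finitely many monochromatic solutions under $\phi:\N\to\{-1,1\}$. Then $\phi$ has an even period $m$, and the sets $A,B\subseteq\Z_m$ of residues of colour $-1$ and $1$ both have size $m/2$. Moreover, for some odd $\alpha\in\Z_m$,
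$$A+A=B+B=\Z_m\setminus\{\alpha\}\quad\text{and}\quad p(z)\equiv\alpha\pmod m\ \text{ for all }z\in\N.$$
\end{theorem}

\begin{corollary}\label{cor}
A $2$-colouring of $\N$ with one monochromatic solution to $x+y=p(z)$ has infinitely many. The equation is $2$-Ramsey exactly when $p(1)p(2)$ is even.
\end{corollary}

\begin{proof}
The conclusion of Theorem~\ref{thm-char} rules out all monochromatic solutions, and makes every value of $p$ odd. The example above gives the remaining implication.
\end{proof}

\subsection{Remark}
The proof of Theorem~\ref{thm-char} in~\cite{LPS} uses a structural lemma on sumsets, Szemer\'edi's theorem, and a case analysis of the moduli that arise. The proof of Theorem~\ref{thm-count} there is a separate argument, based on Kneser's theorem and on a bound for roots of polynomial congruences obtained by sieving and Hensel lifting. Here both theorems come from the same lemmas, and no outside result is needed. The main new step is Lemma~\ref{lem-period}, which gets periodicity directly from a one-line identity. It is in the spirit of the periodicity theorem of Fine and Wilf~\cite{FW} and its versions for inequalities~\cite{MSW}.

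Several ingredients are not ours. Lemma~\ref{lem-mono} is Pach's monotonicity idea~\cite{Pach}. From~\cite{LPS} we take the reduction to two nearby changes of colour (Lemma~\ref{lem-iso}), the observation~\eqref{eq-period}, and the construction and choice of scales in Section~\ref{sec-count}. Finite differences of $p$ are also used in~\cite{LPS}, and they are combined with digit expansions in~\cite{KLP}.

For the case $d=1$ of Theorem~\ref{thm-count}, the paper~\cite{LPS} refers to work on Schur triples~\cite{RZ,Schoen}. We include a proof for every linear $p$.

\subsection{Other related work}
For $d\ge2$, Kim, Liu and Pach~\cite{KLP} later raised the lower bound in Theorem~\ref{thm-count} to $n^{2/d^2-o(1)}$. Their longer argument takes part of the proof in~\cite{LPS} as an input, and we do not recover their exponent. Baja, Dob\'ak, Kov\'acs, Pach and Pigler~\cite{BDKPP} studied $ax+by=p(z)$, quoting~\cite{LPS} for $a=b=1$. When only $x$ and $y$ must share a colour, any finite number of colours can be handled; see Khalfalah and Szemer\'edi~\cite{KS}, and Bergelson, Pan and Rodr\'iguez-Mart\'in~\cite{BPR}.

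\medskip

\noindent\textbf{Organisation.} Section~\ref{sec-overview} outlines the argument. Theorem~\ref{thm-char} is proved in Section~\ref{sec-char} and Theorem~\ref{thm-count} in Section~\ref{sec-count}. We close with two remarks in Section~\ref{sec-remarks}.

\section{Overview of the methods}\label{sec-overview}
Suppose that there are no monochromatic solutions. If the colour drops from $1$ to $-1$ between $k$ and $k+1$, then $\phi$ is non-decreasing along steps of length $a=p(k+1)-p(k)$. If it rises again between $\ell$ and $\ell+1$, then $\phi$ is non-increasing along steps of length $b=p(\ell+1)-p(\ell)$. Now the total increase over $b$ adjacent steps of length $a$ always equals the total increase over $a$ adjacent steps of length $b$. So, provided that $\ell$ is not much larger than $k$, both totals vanish, and $\phi$ has period $a$ on a long initial segment.

We can then work in $\Z_a$, where each reflection $x\mapsto p(z)-x$ swaps the two colours. So does a composition of an odd number of these reflections. Taking finite differences of $p$, we obtain in this way every reflection $x\mapsto s-x$ with $s\equiv p(k)$ modulo $d!\,a_d$. Hence $d!\,a_d$ is a period, and Theorem~\ref{thm-char} follows.

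Each step tolerates errors in proportion to the number of monochromatic solutions. If $p$ takes an even value, then one of these reflections preserves the colour of a positive proportion of $\Z_a$. There must then be many solutions, which leads to Theorem~\ref{thm-count}.

\section{Characterisation of $2$-Ramsey polynomials}\label{sec-char}
All intervals consist of integers. Implied constants, and the meaning of ``large'' in the lemmas, depend only on $p$. Fix $\phi:\N\to\{-1,1\}$, and let $r(z)$ be the number of monochromatic solutions $(x,y,z)$ with last entry $z$. Put
$$m(k):=p(k+1)-p(k)\quad\text{and}\quad D:=d!\,a_d.$$

A \emph{switch} is a number $k$ with $\phi(k)\ne\phi(k+1)$. Two consecutive switches $k<\ell$ are \emph{close} if $m(\ell)<p(k)$. For large $k$, this holds if $\ell\le2k$, and it always holds if $d=1$.

In Sections~\ref{sub-mono}--\ref{sub-refl}, we fix close switches $k<\ell$ with $k$ large, and write
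$$a:=m(k),\qquad b:=m(\ell),\qquad E:=\max\{r(z):k/2\le z\le\ell+1\}.$$
Only the case $E=0$ is needed for Theorem~\ref{thm-char}. As $k$ is large, we have $0<a\le b<p(k)<p(\ell)$, and $a<p(z)\le p(k+1)$ for all $z\in[k/2,k+1]$. By symmetry between the colours, we may assume that
$$\phi(k)=\phi(\ell+1)=1\quad\text{and}\quad\phi(k+1)=\phi(\ell)=-1.$$

\subsection{Monotonicity}\label{sub-mono}
Call $x\in[1,p(k))$ an \emph{$h$-ascent} if $\phi(x)<\phi(x+h)$, and an \emph{$h$-descent} if $\phi(x)>\phi(x+h)$.

\begin{lemma}\label{lem-mono}
The number of $a$-descents and the number of $b$-ascents are each at most $2E$.
\end{lemma}

\begin{proof}
Let $x$ be an $a$-descent and $y=p(k)-x$. Whichever colour $y$ has, one of the solutions $(x,y,k)$ and $(x+a,y,k+1)$ is monochromatic. So there are at most $r(k)+r(k+1)$ such $x$. For a $b$-ascent $x$, use $(x,y,\ell)$ and $(x+b,y,\ell+1)$ with $y=p(\ell)-x$.
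\end{proof}

\subsection{Periodicity}
We now play the two halves of Lemma~\ref{lem-mono} against each other.

\begin{lemma}\label{lem-period}
All but at most $10E$ residue classes modulo $a$ are monochromatic within $[1,p(k+1))$.
\end{lemma}

\begin{proof}
For any interval $I=(t,t+b]\subseteq[1,p(k))$,
$$\sum_{x=t+1}^{t+b}\big(\phi(x+a)-\phi(x)\big)=\sum_{x=t+1}^{t+a}\big(\phi(x+b)-\phi(x)\big).$$
Indeed, both sides equal $F(a+b)-F(a)-F(b)$, where $F(j)=\sum_{i=1}^j\phi(t+i)$. Since $a\le b$, it follows that
$$\#\{a\text{-ascents in }I\}-\#\{a\text{-descents in }I\}\le\#\{b\text{-ascents in }I\}.$$
Since $b<p(k)$, such intervals can be chosen to cover each point of $[1,p(k))$ once or twice. Summing over them and using Lemma~\ref{lem-mono}, we see that the number of $a$-ascents is at most $8E$. Hence $\phi(x+a)\ne\phi(x)$ for at most $10E$ numbers $x<p(k)$. A class containing none of these is monochromatic below $p(k)+a=p(k+1)$.
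\end{proof}

\subsection{Reflections}\label{sub-refl}
Let $\psi$ be a $\pm1$-colouring of a finite cyclic group. For an element $s$ and a colour $c$, let
$$N_c(s):=\#\{x:\psi(x)=\psi(s-x)=c\},\qquad N(s):=N_1(s)+N_{-1}(s).$$
Thus $N(s)$ counts the points whose colour is preserved by $x\mapsto s-x$. We have
\begin{gather}
N_1(s)-N_{-1}(s)=\textstyle\sum_x\psi(x),\label{eq-balance}\\
N(s-s'+s'')\le N(s)+N(s')+N(s''),\label{eq-triangle}\\
N(s)=N(s')=0\ \Longrightarrow\ \psi(x+s'-s)=\psi(x)\text{ for all }x.\label{eq-period}
\end{gather}
For~\eqref{eq-balance}, sum $\frac12(\psi(x)+\psi(s-x))$ over $x$. For~\eqref{eq-triangle}, consider the three bijections
$$x\ \mapsto\ s-x\ \mapsto\ x+s'-s\ \mapsto\ (s-s'+s'')-x.$$
If the two ends have the same colour, then some step preserves the colour. The first two steps give~\eqref{eq-period}.

We apply this to the colouring $\psi$ of $\Z_a$ that agrees with $\phi$ on $1,\dots,a$.

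\begin{lemma}\label{lem-refl}
For every $s\in p(k)+D\Z_a$, we have $N(s)=O(E)$.
\end{lemma}

\begin{proof}
Let $z\in[k/2,k+1]$, and suppose that $x\in[a]$ is counted by $N_{\phi(z)}(p(z))$. Then $y=p(z)-x$ lies in $[1,p(k+1))$. Either $y$ belongs to one of the exceptional classes of Lemma~\ref{lem-period}, or $(x,y,z)$ is monochromatic under $\phi$. Therefore
$$N_{\phi(z)}(p(z))\le10E+r(z)\le11E.$$
By~\eqref{eq-balance}, the cases $z=k$ and $z=k+1$ give $|\sum_x\psi(x)|\le11E$. Using~\eqref{eq-balance} again, we get
\begin{equation}\label{eq-values}
N(p(z))\le33E\quad\text{for all }z\in[k/2,k+1].
\end{equation}

Next, replacing a polynomial $f(z)$ by $f(z)-f(z-h)$ turns its leading term $cz^j$ into $cjhz^{j-1}$. Doing this $d$ times shows that
\begin{equation}\label{eq-diff}
\sum_{S\subseteq[d]}(-1)^{|S|}\,p\Big(k-\sum_{i\in S}h_i\Big)=Dh_1\cdots h_d.
\end{equation}
Let $H=\lfloor k/(2d)\rfloor$. Then $H^d\ge a$, because $a=O(k^{d-1})$. Write $s=p(k)+Dt$ with $0\le t<a$. The base-$H$ expansion of $t$ expresses it as a sum of $d$ products $h_1\cdots h_d$ with all $h_i\in[0,H]$. By~\eqref{eq-diff}, $s$ is thus an alternating sum of $d2^d+1$ values $p(z)$ with $z\in[k/2,k]$. Now~\eqref{eq-values} and repeated use of~\eqref{eq-triangle} give $N(s)\le33(d2^d+1)E$.
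\end{proof}

\subsection{Isolated switches}
It remains to find close switches. A switch $k$ is \emph{isolated} if it is the only switch in $[k/2,2k]$. Any other switch belongs to a pair of consecutive switches with ratio at most $2$, and such a pair is close if its members are large.

\begin{lemma}\label{lem-iso}
If $d\ge2$ and $k$ is a large isolated switch, then $[2k]$ contains $\Omega(k^{2/d})$ monochromatic solutions with distinct entries.
\end{lemma}

\begin{proof}
Say $[k/2,k]$ has colour $1$ and $(k,2k]$ has colour $-1$. The set
$$Z:=\{z\in\N:1.6k\le p(z)\le1.8k\}$$
has $\Theta(k^{1/d})$ elements, all smaller than $0.1k$. If some $z\in Z$ has colour $1$, then $(x,p(z)-x,z)$ is monochromatic for every $x\in(0.9k,k]$. Otherwise, it is monochromatic for all distinct $x,z\in Z$. In both cases the three entries are distinct.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-char}}
By assumption, $r(z)=0$ for all sufficiently large $z$. In particular $\phi$ is not eventually constant, so there are infinitely many switches. If $d\ge2$, only finitely many of them are isolated, by Lemma~\ref{lem-iso}. So for every $d$ there are arbitrarily large close switches $k<\ell$ with $E=0$.

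For such a pair, Lemma~\ref{lem-refl} gives $N(p(k))=N(p(k)+D)=0$, so $\psi$ has period $D$ by~\eqref{eq-period}. By Lemma~\ref{lem-period}, $\phi$ agrees with $\psi$ on $[1,p(k+1))$. Letting $k\to\infty$, we conclude that $\phi$ has period $D$ on all of $\N$.

Let $m$ be the least period of $\phi$. For the rest of the proof, $N_c$ and $N$ refer to the induced colouring of $\Z_m$, whose colour classes are $A$ and $B$. If $r(z)=0$ and $p(z)>m$, then $N_{\phi(z)}(p(z))=0$. There are such $z$ of both colours, so the right-hand side of~\eqref{eq-balance} is zero. Hence $|A|=|B|=m/2$ and $N_1=N_{-1}$. It follows that
$$A+A=B+B=\{s\in\Z_m:N(s)>0\},$$
and that $N(p(z))=0$ for all sufficiently large $z$.

By~\eqref{eq-period} and the minimality of $m$, the function $N$ has just one zero $\alpha$. So $p(z)\equiv\alpha\pmod m$ for all sufficiently large $z$, and then for all $z$, since $p(z+m)\equiv p(z)\pmod m$. Finally, $N(2x)>0$ for every $x$, so $\alpha$ is odd. \qed

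\section{Number of solutions}\label{sec-count}
In this section, $p(1)p(2)$ is even.

\subsection{Close switches}
An averaging argument turns Lemma~\ref{lem-refl} into a lower bound on $E$.

\begin{lemma}\label{lem-many}
If $k<\ell$ are close switches and $k$ is large, then $r(z)=\Omega(k^{d-1})$ for some $z\in[k/2,\ell+1]$.
\end{lemma}

\begin{proof}
We use the notation of Lemma~\ref{lem-refl}. One of $p(k)$ and $p(k+1)=p(k)+a$ is even, so $p(k)=2u$ in $\Z_a$ for some $u$. The subgroup $G=D\Z_a$ has at least $a/D$ elements. At least half of the ordered pairs of elements of $u+G$ are monochromatic under $\psi$, and their sums lie in $p(k)+G$. By Lemma~\ref{lem-refl},
$$\frac{|G|^2}{2}\le\sum_{s\in p(k)+G}N(s)=O(|G|E).$$
Hence $E=\Omega(a)=\Omega(k^{d-1})$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-count}}
We may count ordered triples, since each set comes from at most six of them. Note that for each $z$, at most three solutions $(x,y,z)$ have a repeated entry.

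\subsubsection{Construction.}
There are at most $n^2$ solutions in $[n]$, so let $d\ge2$. Let $v$ be the largest integer with $p(v)\le2n$, and $w$ the largest with $p(w)\le2v$. Give $(w,v]$ colour $-1$ and the rest of $[n]$ colour $1$. No solution has colour $-1$, as it would satisfy $p(z)>2v\ge x+y$. In a solution of colour $1$ we have $z\le v$, and so $z\le w$. Then $\min\{x,y\}\le v$, and so $\min\{x,y\}\le w$. This leaves at most $2w^2=O(n^{2/d^2})$ solutions.

\subsubsection{Non-linear polynomials.}
Let $d\ge2$, and extend the given colouring of $[n]$ to $\N$ arbitrarily. Let $K$ be the largest integer with $p(2K+1)\le n$, and $L$ the largest with $p(L)\le K$. Then $L=\Theta(n^{1/d^2})$. One of the following holds.
\begin{itemize}
\item There is no switch in $[L,K]$. Then $(x,p(L)-x,L)$ is monochromatic for all $x\in[L,p(L)-L]$, so $r(L)=\Omega(L^d)$.
\item There is an isolated switch in $[L,K]$. Then Lemma~\ref{lem-iso} gives $\Omega(L^{2/d})$ monochromatic solutions with distinct entries in $[2K]$.
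\item There are close switches $k<\ell$ in $[L/2,2K]$. Then Lemma~\ref{lem-many} gives $r(z)=\Omega(L^{d-1})$ for some $z\le2K+1$.
\end{itemize}
All these solutions lie in $[n]$. As $d-1\ge2/d$, in each case $\Omega(L^{2/d})=\Omega(n^{2/d^3})$ of them have distinct entries.

\subsubsection{Linear polynomials.}
Let $p(z)=az+a_0$, and fix $z_0,u\in\N$ with $p(z_0)=2u$. Put $h=\lfloor n/(10a)^{10}\rfloor$ and $M=(10a)^9h$. For all $i,j\in[M]$,
$$(u+ai,\ u+aj,\ z_0+i+j)$$
is a solution in $[n]$. Colour $[M]$ by $\chi(i):=\phi(u+ai)$, and let $R_c(s)$ count the pairs $(i,j)\in[M]^2$ with $i+j=s$ and $\chi(i)=\chi(j)=c$. The number of monochromatic solutions of the above form is
$$T:=\sum_{s=2}^{2M}R_{\phi(z_0+s)}(s).$$
At most $3n$ of them have a repeated entry, so it is enough to prove that $T=\Omega(h^2)$.

A \emph{window} is a set of $h$ consecutive elements of $[M]$. It is \emph{mixed} if each colour of $\chi$ fills at least a third of it. Consider the nine disjoint intervals $(P,10aP]$ with $P=h,10ah,\dots,(10a)^8h$.

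\smallskip

\noindent\emph{Case 1. Each of the nine intervals contains a mixed window.} For $t\in[h]$, let $U_t$ and $V_t$ count the $i\in[M-t]$ with $\chi(i)<\chi(i+t)$ and with $\chi(i)>\chi(i+t)$, respectively. A mixed window contains at least $2h^2/9$ unordered pairs with different colours, so $\sum_t(U_t+V_t)\ge2h^2$. The sum $\sum_i(\chi(i+t)-\chi(i))$ telescopes, so $|U_t-V_t|\le t\le h$. Thus $\sum_t\min\{U_t,V_t\}\ge h^2/2$, and by the Cauchy--Schwarz inequality $\sum_tU_tV_t\ge h^3/4$.

If $i$ is counted by $U_t$ and $j$ by $V_t$, then $(i+t,j)$ and $(i,j+t)$ are pairs of colour $1$ and $-1$ with the same sum. These pairs determine $i$, $j$ and $t$. Since $R_c(s)\le M$, we obtain
$$\frac{h^3}{4}\le\sum_sR_1(s)R_{-1}(s)\le MT,$$
and so $T=\Omega(h^2)$.

\smallskip

\noindent\emph{Case 2. One of the intervals, $J=(P,10aP]$, contains no mixed window.} Then in each window of $J$, some colour $c$ appears more than $2h/3$ times. Shifting a window by one changes this count by at most one, so $c$ is the same throughout $J$.

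Take any $i\in(4P,4P+h]$ with $\chi(i)=c$, and let $s=u+ai-z_0$. Then $\phi(z_0+s)=c$, and $3P<s\le6aP$ as $n$ is large. So $W=(P,P+h]$ and $s-W$ are both windows of $J$, which gives $R_c(s)\ge h/3$. There are at least $2h/3$ choices of $i$, whence $T\ge2h^2/9$. \qed

\section{Concluding remarks}\label{sec-remarks}

\subsection{A shortcut to $2$-Ramseyness}
To see only that the equation is $2$-Ramsey when $p(1)p(2)$ is even, one can skip Section~\ref{sub-refl}. If there are finitely many monochromatic solutions, take large close switches with $E=0$ as before. By Lemma~\ref{lem-period}, $\phi(x)=\phi(x+a)$ for all $x<p(k)$. If $p(k)=2x$, then $(x,x,k)$ or $(x,x+a,k+1)$ is a monochromatic solution. If instead $p(k+1)=2(x+a)$, then $(x,x+a,k)$ or $(x+a,x+a,k+1)$ is one. Both contradict $E=0$.

\subsection{Further directions}
For $d\ge3$, a pair of close switches in $[L/2,2K]$ already yields $\Omega(L^2)=\Omega(n^{2/d^2})$ solutions, which matches the construction. In these degrees, our only loss is in Lemma~\ref{lem-iso}. If an isolated switch $k$ could be shown to yield $\Omega(k^2)$ monochromatic solutions with $z\le2k$, then the $o(1)$ in the bound of~\cite{KLP} would disappear for $d\ge3$.

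\end{document}
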